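# A short proof of the Kuwae–Li–Li–Sakurai Liouville theorem for $V$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwae, Li, Li and Sakurai proved a Liouville theorem for $V$-harmonic maps into Cartan–Hadamard manifolds under $\mathrm{Ric}_V^m\ge0$, where $m\in[-\infty,0]\cup[n,\infty]$. Their proof combines a gradient estimate with stochastic analysis. We prove the full theorem by applying the inequality $2\sqrt{xy}\le x+y$ at one maximum point. The argument gives an explicit gradient estimate and extends to $0<m<1$. We also deduce their two theorems on maps into regular balls.

## 1. Introduction

### 1.1. The theorem

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$, and let $V$ be a $C^1$ vector field on $M$. Put
$$
L=\Delta-\langle V,\nabla\,\cdot\,\rangle,\qquad 
\mathrm{Ric}_V^m=\mathrm{Ric}+\tfrac12\mathcal L_Vg-\frac{V^*\otimes V^*}{m-n}.
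$$
The last term is $0$ if $m=\pm\infty$. If $m=n$, one requires $V=0$ and omits that term. A smooth map $u:M\to(N,h)$ is *$V$-harmonic* if its tension field $\tau=\operatorname{tr}\nabla du$ equals $du(V)$.

Fix $p\in M$ and $o\in N$, and write
$$
r=d(p,\cdot),\qquad B_a=\{r<a\},\qquad \rho=d_N(u,o),\qquad \mu(a)=\sup_{B_a}\rho,\qquad v(a)=\sup_{B_a}|V|.
$$
The hypotheses of [KLLS] are as follows, where $D\ge1$ denotes some constant.

- **(G1), (G2), (G3):** $\mu(a)$ is respectively $o(a)$, $o(\sqrt a)$, $o(\sqrt{\log a})$ as $a\to\infty$.
- **(A1):** $v\in L^1(0,\infty)$, or $\langle V,\dot\gamma\rangle\ge0$ along every unit speed geodesic $\gamma$ from $p$.
- **(A$i$)**, $i=2,3$: $\int_0^tv\le\frac{n-m}4\log\big(D(1+t^{i-1})\big)$ for all $t\ge0$.
- **(B$i$)**, $i=1,2,3$: $r\,Lr\le D(1+r^{i-1})$ outside $\mathrm{Cut}(p)\cup\{p\}$.

**Theorem 1** ([KLLS, Theorem 1.7 and Remark 1.8]). *Let $\mathrm{Ric}_V^m\ge0$ for some $m\in[-\infty,0]\cup[n,\infty]$. Let $N$ be a Cartan–Hadamard manifold and $u:M\to N$ a $V$-harmonic map. Then $u$ is constant in each of the following cases:*

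1. *$n\le m<\infty$ and (G1) holds;*
2. *for some $i\in\{1,2,3\}$, (G$i$) holds together with (A$i$) or (B$i$).*

Since $v$ is nondecreasing, the integral conditions in (A$i$), read literally, force $V=0$ when $m$ is finite. We make no use of this. Our proof applies to any function $v$ with $|V|\le v(r)$, and to the weaker conditions (A$i$)$^*$ of [KLLS, §2].

### 1.2. Previous proofs

For $V=0$ the theorem is due to Cheng [Ch], and Stafford [St] gave a probabilistic approach. Choi [Cho] treated maps into regular balls. For $m=\infty$, Liouville theorems were obtained through gradient estimates by Brighton [Br], Chen–Jost–Qiu [CJQ] and Qiu [Q]. Later results for $m=\infty$, which also cover heat flows, are due to Chen–Qiu [CQ1, CQ2] and Luo–Yu–Zhang [LYZ].

The usual computation, as in [CQ2, LYZ], absorbs cross terms into the term $|\nabla du|^2$ of the Bochner formula by Kato's inequality. At $m=0$ that term is already needed to cancel the curvature term.

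The only proof of the full Theorem 1 that I know is the one in [KLLS]. After the Bochner formula and Laplacian comparison, it uses:

1. the $L$-diffusion $X_t$, with a proof of conservativeness that involves semi-Dirichlet forms;
2. Itô's formula for $r(X_t)$, with a local time on the cut locus;
3. second and fourth moment bounds for $r(X_t)$;
4. a maximum principle computation of several pages, giving $|du|\le C(\mu(2a)+1)$ on $B_a$;
5. uniform integrability, to obtain $|du|^2(x)\le\mathbb E_x|du|^2(X_t)$;
6. upper and lower bounds for the expectation of $\rho^2$ along the stopped process.

### 1.3. What is new

We replace all six items by Steps 2 and 3 of §2, which together are much shorter than item 4 alone. They give the following estimate.

**Theorem 2.** *Let $\mathrm{Ric}_V^0\ge0$, let $N$ be a Cartan–Hadamard manifold, and let $u:M\to N$ be $V$-harmonic. Suppose that $r\,Lr\le\beta(r)$ outside $\mathrm{Cut}(p)\cup\{p\}$, where $\beta:[0,\infty)\to[1,\infty)$ is nondecreasing and $C^1$. Put*
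$$
\Psi(t)=\int_0^t\frac{s\,ds}{\beta(s)}.
$$
*Then, for every $a>0$,*
$$
|du|^2\le\frac{26\,\Psi(a)\,\mu(a)^2}{\big(\Psi(a)-\Psi(r)\big)^2}\qquad\text{on }B_a. \tag{1}
$$

Like Cheng, we maximize a quotient built from $|du|$, a cutoff, and $b^2-\rho^2$ with $b$ constant. The simplification comes from using $|du|^4/(b^2-\rho^2)$. With these exponents, $|du|^2$ is touched from above by a geometric mean, and hence by an arithmetic mean, on which $L$ acts term by term. The quotient is never differentiated, so there are no cross terms to estimate.

Sections 2 and 3 contain the whole proof of Theorem 1. They rely only on textbook facts: the Eells–Sampson formula, Hessian comparison, the Riccati inequality, and basic properties of the cut locus. No result of [KLLS] is assumed. Sections 4 and 5 are supplements, treating regular balls and the new range $0<m<1$.

## 2. Proof of Theorem 2

Write $e=|du|^2$, and $u_i=du(E_i)$ for an orthonormal frame $(E_i)$.

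### Step 1. Two differential inequalities

We show that
$$
Le\ge0,\qquad L\rho^2\ge2e. \tag{2}
$$
Both were observed in [KLLS]. The Eells–Sampson formula [ES] for a smooth map is
$$
\tfrac12\Delta e=|\nabla du|^2+\sum_i\langle\nabla_i\tau,u_i\rangle+\sum_{i,j}\mathrm{Ric}_{ij}\langle u_i,u_j\rangle-\sum_{i,j}\langle R^N(u_i,u_j)u_j,u_i\rangle .
$$
Since $\tau=du(V)$ and $\nabla du$ is symmetric, $\nabla_i\tau=(\nabla_Vdu)(E_i)+du(\nabla_iV)$. The second term on the right therefore equals $\frac12Ve+\frac12\sum(\mathcal L_Vg)_{ij}\langle u_i,u_j\rangle$. Using $\mathrm{Sect}_N\le0$, and then $\mathrm{Ric}_V^\infty\ge-\frac1nV^*\otimes V^*$, we get
$$
\tfrac12Le\ \ge\ |\nabla du|^2+\sum_{i,j}(\mathrm{Ric}_V^\infty)_{ij}\langle u_i,u_j\rangle\ \ge\ \frac{|\tau|^2}n-\frac{|du(V)|^2}n=0 .
$$
For a smooth function $F$ on the target, the chain rule and $\tau=du(V)$ give
$$
L(F\circ u)=\sum_i\mathrm{Hess}\,F(u_i,u_i). \tag{3}
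$$
On a Cartan–Hadamard manifold, $d_N(\cdot,o)^2$ is smooth with Hessian at least $2h$. This proves (2).

### Step 2. The cutoff

We claim that near each $x_0\in M$ there is a $C^2$ function $\psi\ge\Psi(r)$ such that
$$
\psi=\Psi(r),\qquad L\psi\le3,\qquad|\nabla\psi|^2\le2\psi\qquad\text{at }x_0. \tag{4}
$$
Since $\beta\ge1$ is nondecreasing, $\Psi''\le1$ and $\Psi'(t)^2\le t^2/\beta(t)\le2\Psi(t)$. If $x_0\notin\mathrm{Cut}(p)$, take $\psi=\Psi(r)$, for which $L\psi=\Psi'Lr+\Psi''\le2$. This includes $x_0=p$ by continuity, because $\nabla\psi=\nabla(r^2)/(2\beta(r))$ is $C^1$ near $p$.

At cut points we use Calabi's trick [Ca]. First recall the Riccati inequality $(\Delta\delta)'\le-(\Delta\delta)^2/(n-1)-\mathrm{Ric}(\dot\gamma,\dot\gamma)$ along a gradient line $\gamma$ of a smooth function $\delta$ with $|\nabla\delta|=1$. In terms of $\lambda=(L\delta)\circ\gamma$ and $\alpha=\langle V,\dot\gamma\rangle$, it reads
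$$
\lambda'\le-\frac{(\lambda+\alpha)^2}{n-1}-\mathrm{Ric}_V^\infty(\dot\gamma,\dot\gamma). \tag{5}
$$

Let $\gamma:[0,\ell]\to M$ be a unit speed minimizing geodesic from $p$ to $x_0\in\mathrm{Cut}(p)$. The function $r_\varepsilon=\varepsilon+d(\gamma(\varepsilon),\cdot)$ is smooth near $\gamma((\varepsilon,\ell])$, and $r_\varepsilon\ge r$ with equality at $x_0$. By (5),
$$
Lr_\varepsilon(x_0)\le Lr_\varepsilon(\gamma(t))+C(\ell-t)\qquad(\varepsilon<t<\ell),
$$
where $C=\max_\gamma|\mathrm{Ric}_V^\infty|$. Since $d$ is smooth near $(p,\gamma(t))$, the right side tends, as $\varepsilon\to0$, to a limit that is at most $\beta(t)/t+C(\ell-t)$. Choosing $t$ close to $\ell$ and then $\varepsilon$ small gives $Lr_\varepsilon(x_0)\le2\beta(\ell)/\ell$. Thus $\psi=\Psi(r_\varepsilon)$ satisfies (4).

### Step 3. The maximum point

Fix $b>\mu(a)$. On the compact set $\overline{B_a}$ put
$$
T=\Psi(a),\qquad\eta=T-\Psi(r),\qquad w=b^2-\rho^2>0,\qquad Q=\frac{\eta^4e^2}{w}.
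$$
If $Q\equiv0$ there is nothing to prove. Otherwise $Q$ has a positive maximum at some $x_0\in B_a$. Take $\psi$ from Step 2 and put $\phi=(T-\psi)^{-4}$.

Near $x_0$ we have $e^2/(w\phi)\le Q\le Q(x_0)$, with equality at $x_0$. Hence
$$
\frac{2e}{e(x_0)}\ \le\ 2\sqrt{\frac{w}{w(x_0)}\cdot\frac{\phi}{\phi(x_0)}}\ \le\ \frac{w}{w(x_0)}+\frac{\phi}{\phi(x_0)} \tag{6}
$$
near $x_0$, again with equality at $x_0$. The right side minus the left side has a local minimum at $x_0$, so $L$ of this difference is nonnegative there. By (2) and (4), at $x_0$,
$$
0\le\frac{2Le}{e}\le\frac{Lw}{w}+\frac{L\phi}{\phi}
=-\frac{L\rho^2}{w}+\frac{4L\psi}{\eta}+\frac{20|\nabla\psi|^2}{\eta^2}
\le-\frac{2e}{w}+\frac{52\,T}{\eta^2},
$$
where we used $\eta\le T$ and $\psi\le T$.

Thus $\eta^2e\le26Tw$ at $x_0$, and so $\max Q\le(26T)^2w(x_0)\le(26Tb)^2$. It follows that $\eta^2e=\sqrt{Qw}\le26Tb^2$ throughout $B_a$. Letting $b\downarrow\mu(a)$ gives (1). ∎

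## 3. Proof of Theorem 1

For every $m$ allowed in Theorem 1 we have $\mathrm{Ric}_V^0\ge\mathrm{Ric}_V^m\ge0$.

**The case of (B$i$) and (G$i$).** Apply Theorem 2 with $\beta(t)=D(1+t^{i-1})$. For $i=1,2,3$ respectively,
$$
\Psi(a)=\frac{a^2}{4D},\qquad\frac{a-\log(1+a)}{D},\qquad\frac{\log(1+a^2)}{2D}.
$$
(Up to constants, these are the Lyapunov functions used in [KLLS].) In each case $\Psi(a)\to\infty$, and (G$i$) says that $\mu(a)^2/\Psi(a)\to0$. Fixing a point and letting $a\to\infty$ in (1) gives $du=0$.

**Reduction to (B$i$).** The other cases follow by Laplacian comparison. These comparisons are known (see [BQ, WY, KL, Q] and [KLLS, §2]), and we derive them from (5).

Take $\delta=r$ in (5), along a unit speed geodesic from $p$ before its cut point. Note that $t\lambda(t)\to n-1$ as $t\to0$, uniformly in the direction.

*(a) $n\le m<\infty$.* We have $\lambda'\le-\lambda^2/(m-1)$. This is immediate for $m=n$. For $m>n$ it follows from $\frac{(\lambda+\alpha)^2}{n-1}+\frac{\alpha^2}{m-n}\ge\frac{\lambda^2}{m-1}$. Hence
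$$
(t^2\lambda)'\le2t\lambda-\frac{(t\lambda)^2}{m-1}\le m-1 .
$$
So $t\lambda\le m-1$, and (B1) holds.

*(b) $-\infty<m\le0$.* Put $k=n-m$ and $f(t)=\int_0^t\alpha$. Since $k\ge n-1$, (5) gives $k\lambda'\le\alpha^2-(\lambda+\alpha)^2=-\lambda^2-2\alpha\lambda$. With $W=\exp(2f/k)$, this yields
$$
(t^2W\lambda)'\le W\Big(2t\lambda-\frac{(t\lambda)^2}{k}\Big)\le kW .
$$
Integrating,
$$
t\lambda(t)\le k\max_{0\le s\le t}\exp\frac{2\big(f(s)-f(t)\big)}{k}.
$$
So (B$i$) holds whenever, for some $D$ independent of the geodesic,
$$
f(s)-f(t)\le\tfrac k2\log\big(D(1+t^{i-1})\big)\qquad(0\le s\le t). \tag{7}
$$
Condition (A$i$) implies (7), because $f(s)-f(t)\le\int_0^tv$ always, and $f(s)-f(t)\le0$ if $\alpha\ge0$. The conditions (A$i$)$^*$ of [KLLS] also imply (7). For $i=1$ they make $f$ uniformly bounded or nondecreasing, and for $i=2,3$ they bound its oscillation on $[0,t]$ by the right side of (7).

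*(c) $m=\pm\infty$.* By (5), $\lambda'\le0$. So outside a small ball about $p$, $Lr$ is at most its maximum on the boundary of that ball. Thus (B2) and (B3) hold with no further assumption on $V$. Finally, (A1) implies (B1) by case (b) with $m=0$.

This completes the proof of Theorem 1. ∎

## 4. Maps into regular balls

Let $N$ now be complete with $\mathrm{Sect}_N\le\kappa$, where $\kappa>0$. A ball $B_R(o)$ is *regular* if it misses $\mathrm{Cut}(o)$ and $R<\pi/(2\sqrt\kappa)$.

**Theorem 3** ([KLLS, Theorems 1.9 and 1.12]). *A $V$-harmonic map from $M$ into a regular ball is constant in each of the following cases:*

1. *$\mathrm{Ric}_V^m\ge0$, where either $m\in[n,\infty]$, or $m\in[-\infty,0]$ and (A3) or (B3) holds;*
2. *the $L$-diffusion is recurrent, that is, all its excessive functions are constant.*

The principle that the bounded Liouville property passes from functions to such maps is due to Kendall [K]. We give a direct proof. It uses harmonic majorants, in the spirit of [CTW, STW], and a quotient of the type introduced by Jäger and Kaul [JK].

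**Proof.** *(i) Every bounded $C^2$ solution of $LH=0$ is constant.*

In case 2, $H-\inf H$ is excessive by Itô's formula, and hence constant.

In case 1, (B3) holds by §3, and we apply Theorem 1 with target $\mathbb R$. Since $V$ is only $C^1$, $H$ need not be smooth, so we check that the proof still applies. We have $\Delta H\in C^1$, so $H\in W^{3,s}_{\rm loc}$ for all $s<\infty$ [GT, Theorem 9.19]. Thus $e\in W^{2,n}_{\rm loc}$, and $Le\ge0$ almost everywhere.

Step 3 uses $Le\ge0$ only to show $L\chi(x_0)\ge0$, where $\chi\in C^2$ is the right side of (6). If $L\chi(x_0)<0$, then $2e/e(x_0)-\chi$ is a strict subsolution near its local maximum $x_0$. This contradicts the strong maximum principle for $W^{2,n}_{\rm loc}$ subsolutions [GT, Theorem 9.6].

*(ii) If $f_1,\dots,f_J$ are bounded smooth functions with $Lf_j\ge0$, then $\sup\sum f_j=\sum\sup f_j$.*

If $M$ is compact, these functions are constant by the strong maximum principle. Otherwise, exhaust $M$ by smooth relatively compact domains $\Omega_l$. For bounded $f$ with $Lf\ge0$, let $H_lf$ solve $LH=0$ in $\Omega_l$ with boundary values $f$. By the maximum principle,
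$$
f\le H_lf\le H_{l+1}f\le\sup f\qquad\text{on }\Omega_l.
$$
By interior Schauder estimates, $H_lf$ converges to a bounded $C^2$ solution on $M$. This limit is constant by (i), so it equals $\sup f$. Since $H_l$ is linear, (ii) follows.

*(iii) Comparison functions on the target.*

Scale so that $\kappa=1$. By the Rauch and Hessian comparison theorems, each exponential map of $N$ is a local diffeomorphism on $\{|\xi|<\pi\}$, and the pulled-back metric $\tilde h$ satisfies $\mathrm{Hess}\cos|\xi|\le-\cos|\xi|\,\tilde h$ there.

Give $\mathbb B=\{z\in T_oN:|z|<\pi/2\}$ the pulled-back metric. The map $\tilde u=\exp_o^{-1}\circ u$ is $V$-harmonic, and the closure $K$ of its image is a compact subset of $\mathbb B$.

For $y,z\in\mathbb B$, the broken segment $y\to0\to z$ projects to a curve in $N$ of length less than $\pi$, starting at $y'=\exp_oy$. By the Gauss lemma, this curve lifts through $\exp_{y'}$ to a curve in $\{|\xi|<\pi\}$ starting at $0$. Call the endpoint of the lift $\Lambda_y(z)$.

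The map $\Lambda_y$ is continuous and $\exp_{y'}\circ\Lambda_y=\exp_o$, so it is a local isometry of the pulled-back metrics. Also $\Lambda_y(y)=0$, because for $z=y$ the curve retraces itself. Therefore $c_y=\cos|\Lambda_y|$ is smooth on $\mathbb B$, and
$$
\mathrm{Hess}\,c_y\le-c_y\tilde h,\qquad c_y(y)=1,\qquad c_0(z)=\cos|z|>0 .
$$
Moreover, $c_y(z)=1$ implies $\exp_oz=y'$.

*(iv) Conclusion.*

Let $\mathcal C$ be the set of smooth functions on $\mathbb B$ whose Hessian is nonnegative at every point of $K$. By (3) and (ii), any finitely many members of $\mathcal C$ attain their maxima over $K$ at a common point. By compactness, a single point $y\in K$ maximizes all members of $\mathcal C$ over $K$. Put
$$
A=\max_K\frac{1-c_y}{c_0}\ge0,\qquad F=1-c_y-Ac_0 .
$$
Then $\max_KF=0$ and $\mathrm{Hess}\,F\ge(1-F)\tilde h$, so $F\in\mathcal C$. Hence $0=F(y)=-Ac_0(y)$, which gives $A=0$. So $c_y=1$ on $K$, and $u\equiv y'$. ∎

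## 5. The range $0<m<1$

For $0<m<1$, [KLLS, §7] obtains Theorem 1 only under the extra assumption that $\nabla du$ has a nontrivial kernel at every point. Our method removes this assumption.

**Theorem 4.** *Let $0<m<1$ and $q=\frac{2-m}{1-m}$. In Theorem 2, assume only $\mathrm{Ric}_V^m\ge0$ in place of $\mathrm{Ric}_V^0\ge0$. Then the operator norm $\sigma$ of $du$ satisfies*
$$
\sigma^2\le\frac{q(4q+5)\,\Psi(a)\,\mu(a)^2}{\big(\Psi(a)-\Psi(r)\big)^2}\qquad\text{on }B_a .
$$
*Consequently, Theorem 1 also holds for $0<m<1$.*

**Proof.** Let $x_0$ be a point with $\sigma(x_0)>0$. Choose the frame so that, at $x_0$, $u_1=\sigma Y$ with $|Y|=1$, and $u_j\perp Y$ for $j>1$. Extend $Y$ to a local section of $u^{-1}TN$ by parallel transport along geodesics from $x_0$. Then $\nabla Y$ and $\operatorname{tr}\nabla^2Y$ vanish at $x_0$.

Let $s$ be the norm of the 1-form $\langle du,Y\rangle$. It is smooth near $x_0$, and $s\le\sigma$ with equality at $x_0$. Put $S_{ij}=\langle\nabla du(E_i,E_j),Y\rangle$. At $x_0$,
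$$
\operatorname{tr}S=\sigma\langle V,E_1\rangle,\qquad|\nabla s|^2=\sum_iS_{i1}^2,\qquad\tfrac12\Delta s^2=|S|^2+\big\langle(\operatorname{tr}\nabla^2du)(E_1),u_1\big\rangle .
$$
The Weitzenböck formula underlying the Eells–Sampson formula is
$$
(\operatorname{tr}\nabla^2du)(E_1)=\nabla_1\tau+du(\mathrm{Ric}\,E_1)-\sum_jR^N(u_1,u_j)u_j .
$$
Substituting $\tau=du(V)$ as in Step 1, we obtain at $x_0$
$$
sLs+|\nabla s|^2=\tfrac12Ls^2\ge|S|^2+\sigma^2\,\mathrm{Ric}_V^\infty(E_1,E_1)\ge|S|^2-\frac{(\operatorname{tr}S)^2}{n-m}.
$$
Now $|S|^2\ge|\nabla s|^2+\sum_{j>1}S_{jj}^2$, and by Cauchy–Schwarz
$$
\frac{(\operatorname{tr}S)^2}{n-m}\le\frac{S_{11}^2}{1-m}+\sum_{j>1}S_{jj}^2 .
$$
Hence $sLs\ge-|\nabla s|^2/(1-m)=-(q-1)|\nabla s|^2$. This says that $L(s^q)\ge0$ at $x_0$.

Repeat Step 3 with $Q=(\eta\sigma)^{2q}/w$ and $\phi=(T-\psi)^{-2q}$. At a positive maximum $x_0$ of $Q$, inequality (6) holds with $s^q$ in place of $e$. Since $Lw\le-2\sigma^2$, it gives
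$$
0\le-\frac{2\sigma^2}{w}+\frac{2q\,L\psi}{\eta}+\frac{2q(2q+1)|\nabla\psi|^2}{\eta^2}\le-\frac{2\sigma^2}{w}+\frac{2q(4q+5)T}{\eta^2}
$$
at $x_0$. Thus $\max Q\le\big(q(4q+5)T\big)^qb^{2q-2}$, and $\eta^2\sigma^2=(Qw)^{1/q}\le q(4q+5)Tb^2$ on $B_a$. Letting $b\downarrow\mu(a)$ proves the estimate.

The Liouville theorem follows as in §3, since case (b) there used only $n-m\ge n-1$. ∎

## References

[BQ] D. Bakry, Z. Qian, *Volume comparison theorems without Jacobi fields*, in Current Trends in Potential Theory, Theta, 2005.

[Br] K. Brighton, *A Liouville-type theorem for smooth metric measure spaces*, J. Geom. Anal. 23 (2013), 562–570.

[Ca] E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. 25 (1958), 45–56.

[CJQ] Q. Chen, J. Jost, H. Qiu, *Existence and Liouville theorems for V-harmonic maps from complete manifolds*, Ann. Global Anal. Geom. 42 (2012), 565–584.

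[CQ1] Q. Chen, H. Qiu, *Liouville theorems for ancient solutions to the V-harmonic map heat flows*, Potential Anal. (2023).

[CQ2] Q. Chen, H. Qiu, *Liouville theorems for ancient solutions to the V-harmonic map heat flows II*, arXiv:2412.04684.

[Ch] S.-Y. Cheng, *Liouville theorem for harmonic maps*, Proc. Sympos. Pure Math. 36 (1980), 147–151.

[CTW] S.-Y. Cheng, L.-F. Tam, T. Y.-H. Wan, *Harmonic maps with finite total energy*, Proc. Amer. Math. Soc. 124 (1996), 275–284.

[Cho] H. I. Choi, *On the Liouville theorem for harmonic maps*, Proc. Amer. Math. Soc. 85 (1982), 91–94.

[ES] J. Eells, J. H. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964), 109–160.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JK] W. Jäger, H. Kaul, *Uniqueness and stability of harmonic maps and their Jacobi fields*, Manuscripta Math. 28 (1979), 269–291.

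[K] W. S. Kendall, *Probability, convexity, and harmonic maps with small image I*, Proc. London Math. Soc. 61 (1990), 371–406.

[KL] K. Kuwae, X.-D. Li, *New Laplacian comparison theorem and its applications to diffusion processes on Riemannian manifolds*, Bull. London Math. Soc. 54 (2022).

[KLLS] K. Kuwae, S. Li, X.-D. Li, Y. Sakurai, *Liouville theorem for V-harmonic maps under non-negative (m,V)-Ricci curvature for non-positive m*, arXiv:2309.06820.

[LYZ] H. Luo, W. Yu, X. Zhang, *Liouville theorem for V-harmonic heat flows*, arXiv:2412.02305.

[Q] H. Qiu, *The heat flow of V-harmonic maps from complete manifolds into regular balls*, Proc. Amer. Math. Soc. 145 (2017), 2271–2280.

[St] S. Stafford, *A probabilistic proof of S.-Y. Cheng's Liouville theorem*, Ann. Probab. 18 (1990), 1816–1822.

[STW] C.-J. Sung, L.-F. Tam, J. Wang, *Bounded harmonic maps on a class of manifolds*, Proc. Amer. Math. Soc. 124 (1996), 2241–2248.

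[WY] W. Wylie, D. Yeroshkin, *On the geometry of Riemannian manifolds with density*, arXiv:1602.08000.
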